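# Two-loop gauge corrections and FI-term in 5D KK theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

For five dimensional N=1 gauge theories on $S^1/\mathbb Z_2\times\mathbb Z_2'$ we obtain the complete order $g^4$ gauge correction to the mass of a zero-mode scalar, in closed form. The gauge group may contain a U(1) and any number of simple factors. The logarithmic ultraviolet divergences are removed by one-loop brane kinetic terms. A finite Fayet-Iliopoulos term arises at two loops even if the charges sum to zero. Part of it comes from the Chern-Simons term that cancels the localized anomalies.

## 1 Introduction

When supersymmetry is broken by the boundary conditions of an extra dimension, scalar masses are generated by loops that stretch across that dimension. Such masses can be insensitive to the cutoff. The model of Barbieri, Hall and Nomura [1] uses this to describe electroweak breaking with one light Higgs doublet.

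Ghilencea, Groot Nibbelink and Nilles [2] computed the one-loop Abelian gauge correction in this setting. They found a finite term proportional to $\zeta(3)/R^2$, and a quadratically divergent Fayet-Iliopoulos (FI) term proportional to the sum of the charges of the massless scalars. They also asked how much of the one-loop picture survives at higher orders.

The one-loop FI-term is now well understood. Its divergence is localized on the branes [3,4,5], and it acts as a bulk mass for charged hypermultiplets [4,6,7]. It is accompanied by localized anomalies, which a Chern-Simons term must cancel [3,4].

Less is known at two loops:

- The Yukawa correction to the Higgs mass was studied in [8], where the cancellation of divergences at order $g^4$ was left as an expectation. Two-loop top quark effects were included in [9].
- Two-loop gauge calculations exist on the circle, for the Casimir energy [10] and for Wilson line masses [11]. On the orbifold, ref. [10] kept the logarithmically enhanced part.
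- Two-loop renormalization group equations for the 5D MSSM were given in [12].

To our knowledge neither the two-loop FI-term nor the order $g^4$ scalar mass on the orbifold has been computed.

Here we compute both, including all finite parts and allowing for non-Abelian factors. This is possible because the two-loop graphs reduce to products of one-loop integrals. Section 2 gives the Feynman rules. Section 3 treats the tadpoles and section 4 the remaining graphs. Section 5 renormalizes their sum and arrives at the main result, eq. (24). We work in flat space, without Yukawa couplings or explicit bulk masses.

## 2 Five-dimensional multiplets and Feynman rules

The fifth coordinate runs over an interval of length $L=\pi R/2$. The Euclidean action is $\int d^4x\,L^{-1}\!\int_0^L dx_5\,\mathcal L$, with

$$
\mathcal L=\tfrac14F_{MN}^2+\bar\lambda^1\gamma_M\nabla_M\lambda_1-\tfrac12(D^a)^2+|\nabla_Mh^i|^2+\bar\psi\gamma_M\nabla_M\psi+h^\dagger D^a\sigma^ah+\sqrt2\,(h_i^\dagger\bar\lambda^i\psi+\text{h.c.}).\tag{1}
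$$

We use six dimensional notation: $A_6=\Phi$, and no field depends on $x_6$. The matrix $\gamma_6$ equals $i$ for the hyperino $\psi$ and $-i$ for the gaugino $\lambda$. The Pauli matrices act on the $SU_R(2)$ index $i$. The gaugino is symplectic Majorana, so $\lambda_2$ is the conjugate of $\lambda_1$. The generators $t^A$ include the tree-level four dimensional couplings.

Under $x_5\to-x_5$ the fields $A_\mu,D^3,h^1$ are even and $A_5,\Phi,D^{1,2},h^2$ are odd. The fermions transform as $\psi\to-\gamma_5\psi$ and $\lambda_1\to\gamma_5\lambda_1$. The two reflections combine to a shift by $2L$, so the fifth momentum $m$ of a field lies in one of the sets

$$
B=\frac\pi L\,\mathbb Z,\qquad F=\frac\pi L\,(\mathbb Z+\tfrac12).
$$

The bosons of the vector multiplet have $m\in B$, and the gauginos have $m\in F$. As in [1] there are two kinds of hypermultiplets:

- *Higgs* multiplets ($H$) have scalars in $B$ and fermions in $F$, and so have a scalar zero mode.
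- *Matter* multiplets ($M$) have the opposite assignment. We assume that their fermion zero modes are free of gauge and mixed gravitational anomalies.

We compute the mass of the zero mode of one Higgs multiplet. Let $q$ be its U(1) charge and $C=\sum_\alpha C_\alpha$ its Casimir, where $\alpha$ labels the gauge factors and $\alpha=Y$ is the U(1). Let $G_\alpha$ be the adjoint Casimirs and $S^H_\alpha,S^M_\alpha$ the total Dynkin indices. All of these include the couplings. We define

$$
T_1=\mathrm{Tr}_H\,q,\quad T_3=\mathrm{Tr}_H\,(qC),\quad X=\sum_\alpha C_\alpha G_\alpha,\quad N=\sum_\alpha C_\alpha N_\alpha,\quad N_\alpha=S^H_\alpha-S^M_\alpha+G_\alpha .\tag{2}
$$

Each brane preserves four supercharges. The auxiliary field that couples there is $\mathcal D=D^3-\partial_5\Phi$ at $x_5=0$ and $\mathcal D=D^3+\partial_5\Phi$ at $x_5=L$ [13]. On each brane we add $\frac12(\xi\mathcal D_Y+\rho\,O_H+\sum_\alpha\rho_\alpha O_\alpha)$, where

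$$
\begin{aligned}
O_H&=|\nabla_\mu h^1|^2-|\nabla_5h^2|^2+\bar\psi\gamma_\mu\nabla_\mu\psi+h_1^\dagger\mathcal Dh^1+\sqrt2(h_1^\dagger\bar\lambda^1\psi+\text{h.c.}),\\
O_\alpha&=\tfrac14F_{\mu\nu}^2+\bar\lambda^1\gamma_\mu\nabla_\mu\lambda_1-\tfrac12\mathcal D^2 .
\end{aligned}\tag{3}
$$

These are the FI-term and, to first order in their coefficients, the supersymmetric brane kinetic terms. Every hypermultiplet has its own $\rho$. We take $\xi$ equal on the two branes, as the one-loop divergence is [3]. We count $\xi\sim g/L^2$ and $\rho,\rho_\alpha\sim g^2$, their one-loop sizes.

We use dimensional reduction [14] in $d=4-2\epsilon$, with the $\overline{\rm MS}$ scale $\mu$. The Kaluza-Klein (KK) sums are continued analytically in $d$. The vector keeps six components, with parity matrix $\mathcal P=\mathrm{diag}(1,1,1,1,-1,-1)$. Power divergences are not displayed in this scheme. In particular, the divergence found in [2] is contained in the parameter $\xi$.

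The basic sums are

$$
A_\nu(m)=\int\!\frac{d^dk}{(2\pi)^d}\frac1{(k^2+m^2)^\nu},\qquad I_\nu=\sum_{m\in B}A_\nu,\qquad W=\sum_{0\ne m\in B}\frac{A_1^2}{m^2}.\tag{4}
$$

The same sums over $F$ carry a tilde, and $\Delta I_\nu=I_\nu-\tilde I_\nu$, $\Delta W=W-\tilde W$. We abbreviate

$$
\kappa=\frac1{16\pi^2},\qquad u=\frac d2-1,\qquad s=-\frac u{d-3},\qquad r=\frac u{2(d-5)} .
$$

Note that $m^2A_2=-uA_1$.

An orbifold propagator is half the sum of the circle propagator and its mirror image [15]. A one-loop graph therefore has two sectors, each of weight $\frac12$. A two-loop graph has four, each of weight $\frac14$.

For a sunset graph these are the circle graph and three *twisted* sectors. In a twisted sector one of the three lines is reflected. That line has zero fifth momentum and is multiplied by its parity, while the other two carry momenta $\pm m$. Lines in $F$ cannot be twisted in this way. Twisted matter fermions do not contribute either: they give a trace of an odd number of Dirac matrices, with too few vectors to saturate an $\epsilon$-tensor.

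We give the zero mode a constant value $v$ and extract the coefficient of $|v|^2$ in the vacuum energy. We use the Landau gauge $\partial_MA_M=0$, in which the vertex joining $v$ to one scalar and one gauge field vanishes. The $D$ propagator is $-1$. The loop momenta are $K$, $Q$ and $P=K+Q$, and

$$
x=K^2,\qquad y=Q^2,\qquad w=P^2,\qquad \mathcal G=xy-(K\cdot Q)^2 .
$$

Below, $\int$ includes the KK sums. The integrals are listed in appendix A.

On the circle the one-loop self energy of a Higgs scalar is

$$
\Sigma_h(K)=C\Big[\,5I_1+3I_1-8\tilde I_1+4x\!\int_{Q\in F}\frac1{yw}-4\!\int_{Q\in B}\frac{\mathcal G}{y^2w}\Big].\tag{5}
$$

The first two terms come from the seagull and from $D$ exchange. The next two are the fermion loop, and the last is gauge boson exchange.

We expand in the external momentum before integrating, so that pure zero-mode loops are scaleless and vanish. As in the thermal case [16], this yields the bare parameters of the four dimensional effective theory. From (5), the leading mass and the wave function correction are

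$$
m_0^2=4C\Delta I_1+q\xi,\qquad \delta Z=\tfrac12C\,(4\tilde I_2-3I_2).\tag{6}
$$

For $d=4$ we have

$$
\Delta I_1=J\equiv\frac{7\zeta(3)}{64\pi^2L^2},
$$

and $4CJ$ is the finite term of [2].

## 3 The Fayet-Iliopoulos term

A reflected loop with momentum $m$ is a source for fields with momentum $2m$. Together with the tree-level FI-term, these sources are

$$
\sum_{m\in B}\Big[J_D\,D^3(2m)+\big(J_h\,v^\dagger h^1(2m)+\text{h.c.}\big)\Big]-\sum_{m\in F}J_\Phi\,(\partial_5\Phi)(2m),
$$

$$
J_D=\xi_m-\tfrac32qC|v|^2A_2,\quad J_\Phi=\xi_m-2qC|v|^2A_2,\quad J_h=-uCA_1,\quad \xi_m=\xi+T_1A_1(m).\tag{7}
$$

The terms arise as follows.

- $T_1A_1$ is the one-loop tadpole. Its $m=0$ component is the divergent integral of [2].
- The $|v|^2$ term of $J_D$ is a $D^3$ insertion in the $D$-exchange graph, with weight $-\frac12\sigma^a\sigma^3\sigma^3\sigma^a$. Closed scalar loops add nothing, since $h^1$ and $h^2$ receive opposite mass shifts.
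- The $|v|^2$ term of $J_\Phi$ comes from the hyperino mass squared, whose trace is $2C|v|^2$.
- $J_h$ is the sum of the reflected seagull and reflected $D$ exchange. The first is $\frac12C(A_1+2m^2A_2)=\frac12C(1-2u)A_1$. The second is $-\frac12CA_1$.

We now integrate out the massive modes. Eliminating $D^3$ gives $\frac12J_D^2$ and adds $q\xi_m$ to $J_h$. The field $\Phi$ has mass squared $4m^2+2q^2|v|^2$. The result is

$$
\sum_{0\neq m\in B}\Big[\tfrac12J_D^2-|v|^2\frac{(q\xi_m+J_h)^2}{4m^2}\Big]-\sum_{m\in F}\frac{2m^2J_\Phi^2}{4m^2+2q^2|v|^2}.
$$

The coefficient of $|v|^2$ is

$$
\Big(\sum_{0\ne m\in B}-\sum_{m\in F}\Big)\frac{8u\,qC\,\xi_mA_1-q^2\xi_m^2}{4m^2}-\frac{u^2}4C^2W .\tag{8}
$$

The zero mode $D^3=\xi$ can also be inserted in the untwisted one-loop graphs. In the $D$-exchange graph it gives $\frac12qC\xi I_2$. In the polarization of $D^3$ it gives $-q\xi(S_Y^HI_2+S_Y^M\tilde I_2)$. We add these terms and the wave function term $-q\xi\,\delta Z$ to (8). All terms in $qC\xi$ cancel, leaving

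$$
\delta m^2=\big(2u\,qT_1C-\tfrac14q^2T_1^2\big)\Delta W+q\xi\Big[\frac{qT_1}{2u}\Delta I_2-S_Y^HI_2-S_Y^M\tilde I_2\Big]+\frac{q^2\xi^2L^2}6 .\tag{9}
$$

We have set aside the last term of (8), which is included in section 4.

Next we compute the irreducible two-loop tadpole of $D^3$. It is a scalar loop with an insertion of (5). Summing over the four sectors, we write

$$
\int\frac{\Sigma_h}{x^2}\;\longrightarrow\;C\,(E_0+E_3\,\sigma^3).
$$

A factor $\sigma^3$ arises when a scalar line is reflected. By (A.3), three sectors contribute to $E_3$:

- The outer scalar is twisted: $4s\tilde W-(2s+u)W$.
- The inner scalar of the gauge exchange graph is twisted: $-2(s+u^2-u)W$.
- Both loops of the seagull graph are reflected: $\sum(1-2u)A_1A_2=u(2u-1)W$.

Three sectors also contribute to $E_0$:

- The circle gives $8\Delta I_1I_2$.
- A twisted gauge line replaces $\mathcal G/y$ by $\mathcal G/y-2m^2$ in (5), and gives $(3u-2s)W$.
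- A twisted $D$ line gives $uW$, because the parities of the $D^a$ sum to $-1$.

Hence

$$
E_0=8\Delta I_1I_2+(4u-2s)W,\qquad E_3=-4s\,\Delta W .\tag{10}
$$

Closing the loop with $-\frac14\mathrm{tr}\,\sigma^3$ selects $E_3$, so the tadpole is $2sT_3\Delta W$. Matter multiplets do not contribute, because their scalars cannot be twisted.

There is one more tadpole of the same order. The Higgs multiplets produce opposite anomalies on the two branes. Ref. [4] showed that gauge invariance is restored by subtracting the Chern-Simons term induced by very heavy copies of these multiplets. The sign of their mass $M$ must be such that no light mode is bound to the branes. In our conventions a bound mode would behave as $e^{Mx_5}$ near $x_5=0$, so $M>0$.

The supersymmetric Chern-Simons term contains a $D\bar\lambda\lambda$ vertex. To find it, we expand the gaugino self energy due to the heavy multiplet to first order in $D^3$. The scalars $h^1$ and $h^2$ contribute equally, since $\bar\lambda^2\lambda_2=-\bar\lambda^1\lambda_1$. The coefficient of the vertex is

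$$
4LM\!\int\!\frac{d^5K}{(2\pi)^5}\frac1{(K^2+M^2)^3}=\kappa L .
$$

The subtracted term therefore contains

$$
\mathcal L_{CS}\supset-\kappa L\;\mathrm{Tr}_H(q\,t^At^B)\,D^3_Y\,\bar\lambda^{1A}\lambda_1^B .\tag{11}
$$

The mirror part of the gaugino propagator gives

$$
\langle\bar\lambda^{1A}\lambda_1^B\rangle=-\delta^{AB}\,\partial_5\sum_{m\in F}e^{2imx_5}A_1(m).
$$

This is a total derivative. Its integral over the interval does not vanish, because $e^{2imL}=-1$ for $m\in F$. Thus (11) yields the tadpole $-2\kappa T_3\tilde I_1$. The only other Chern-Simons vertex containing $D$ is $\Phi D^2$. It does not contribute, as there is no $\Phi$–$D$ propagator.

The complete two-loop FI-term is

$$
\xi^{(2)}=T_3\,\big(2s\,\Delta W-2\kappa\tilde I_1\big),\tag{12}
$$

and it adds $q\xi^{(2)}$ to the mass. We shall see that its pole is purely infrared.

## 4 Other gauge corrections to the self energy

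The remaining graphs are sunset and figure-eight graphs with two powers of $v$. The background enters through the gauge boson mass, the $D$–$h$ and $\lambda$–$\psi$ mixings, and the vertex $v^\dagger A_M^2h$. In this section we quote sums over sectors, to be multiplied by $\frac14$.

**I. Scalar self energy inside $D$ exchange.** This graph is $-C^2\sigma^a(E_0+E_3\sigma^3)\sigma^a=-C^2(3E_0-E_3)$.

**II. Hyperino self energy inside the fermion loop.** Write the self energy as $iC\,\gamma\cdot n$. The graph is then $8C^2\int K\cdot n/x^2$, where $n=n_g+n_Y$ and

$$
n_g=\int\frac{3P+2(P\cdot Q)\,Q/y}{yw},\qquad n_Y=\int\frac{4P}{yw}.\tag{13}
$$

Here $Q$ is the momentum of the boson. On the circle, $n_g$ and $n_Y$ each give $\int K\cdot n/x^2=2\Delta I_1\tilde I_2$.

Twisting the gauge line replaces $3P$ by $4m\,e_5-P$, with $e_5$ the unit vector in the fifth direction. This gives $(2u-s/2)\tilde W$. Twisting the scalar in $n_Y$ gives $\mathrm{tr}\,\sigma^3=0$.

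**III. Two $v^\dagger A^2h$ vertices.** The integrand is

$$
-\frac2{xyw}\Big(5-\frac{\mathcal G}{xy}\Big).
$$

When the gauge line $K$ is twisted, the bracket becomes $1-\mathcal G/(xy)+2m^2/y$. The same holds for $Q$ with $x\leftrightarrow y$.

**IV. Crossed $D$ lines.** The integrand is $-\sigma^a\sigma^b\sigma^a\sigma^b/(xyw)$. Inserting $\sigma^3$ on the first, middle or last scalar line turns the product of Pauli matrices into $\sigma^3$, $5\sigma^3$ or $\sigma^3$.

**V. Crossed gaugino lines.** This graph has two mixed $\lambda$–$\psi$ propagators. Fermion number conservation allows only $h^2$ on the scalar line. The integrand is $-16/(xyw)$, and twisting $h^2$ reverses its sign.

**VI. Exchange of a massive scalar.** This is the last term of (8).

**VII. Gaugino self energy from gauge exchange.** This is the $n_g$ part of II, with group factor $X$.

**VIII. Gauge exchange between gaugino and hyperino.** This graph also has two mixed propagators. Its integrand is $-4X/(xyw)$ times the trace of the gauge projector. The trace is 5 on the circle and 1 when the gauge line is twisted.

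**IX, X. Gaugino, gauge boson and ghost loops in the gauge propagator.** The gaugino loop follows from the fermionic part of (14) below. The gauge boson and ghost loops are computed in appendix B.

**XI. Hypermultiplet loops.** Per unit Dynkin index, the scalars and the fermion of a Higgs multiplet give the polarizations

$$
\Pi^s_{MN}=4\delta_{MN}I_1-2\!\int\frac{Z_MZ_N}{yw},\qquad
\Pi^f_{MN}=-4\delta_{MN}\tilde I_1+2\!\int\frac{Z_MZ_N-K_MK_N+x\,\delta_{MN}}{yw},\tag{14}
$$

where $Z=P+Q$. They enter the mass as $-\int\mathrm{tr}\,\Pi/x^2$, which equals $-16\Delta I_1I_2$ on the circle. When the gauge line is twisted, the trace includes $\mathcal P$, and we find $-(2s+16r)W+16r\tilde W$.

The polarization of $D$ gives zero on the circle and $2sW$ when $D$ is twisted. The gaugino self energy has the form $n_Y$ and gives $16\Delta I_1\tilde I_2$. Twisting a scalar inside any of these loops gives $\mathrm{tr}\,\sigma^3=0$. For a matter multiplet the sets $B$ and $F$ are interchanged inside the loop, which reverses the sign of the total.

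With the integrals of appendix A we obtain the following table.

| graph | group factor | circle | twisted |
|---|---|---|---|
| I | $C^2$ | $-24\Delta I_1I_2$ | $(2s-12u)W+4s\tilde W$ |
| II | $C^2$ | $32\Delta I_1\tilde I_2$ | $(16u-4s)\tilde W$ |
| III | $C^2-X/4$ | $0$ | $-(11s+4u-u^2)W$ |
| IV | $C^2-X/2$ | $0$ | $-7sW$ |
| V | $C^2-X/2$ | $0$ | $16s\tilde W$ |
| VI | $C^2$ | $0$ | $-u^2W$ |
| VII | $X$ | $16\Delta I_1\tilde I_2$ | $(16u-4s)\tilde W$ |
| VIII | $X$ | $0$ | $-4s\tilde W$ |
| IX | $X$ | $16\tilde I_1I_2$ | $16r\tilde W$ |
| X | $X$ | $-16I_1I_2$ | $(\frac14u^2-17u+\frac{39}4s-16r)W$ |
| XI | $N-X$ | $-16\Delta I_1\Delta I_2$ | $-16r\,\Delta W$ |

We multiply by $\frac14$ and add the wave function term $-4C\Delta I_1\,\delta Z$, which cancels the circle parts of I and II. The sum is

$$
\delta m^2=-4\big[(u+s)\,C^2+(u-s)\,X\big]\Delta W-4N\big[r\,\Delta W+\Delta I_1\Delta I_2\big].\tag{15}
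$$

Only differences between the $B$ and $F$ sums remain, for every group factor and in every dimension. Supersymmetry requires this, since the mass must vanish when the two spectra coincide. We have not imposed it, so it checks the table.

## 5 Brane kinetic terms and the renormalized mass

To first order, the kinetic terms (3) contribute their expectation values on the branes. There the direct and mirror propagators of a non-vanishing field add up to the circle propagator. We need

$$
\int\frac{k^2}{x^2}=(u+1)I_1,\qquad \int\frac{m^2}{x^2}=-uI_1 .
$$

We also use that $D$ exchange adds $C|v|^2$ to the trace of the mass squared of $h^1$, and $2C|v|^2$ to that of $h^2$.

Consider $O_H$ first. In units of $C|v|^2I_1$, the bosonic terms are:

- $-(u+1)$ from $|\partial_\mu h^1|^2$;
- $3-u$ from $A_\mu^2|v|^2$;
- $-2u$ from $-|\partial_5h^2|^2$;
- $2$ from the $D$–$h$ mixing.

In units of $C|v|^2\tilde I_1$, the fermion kinetic term gives $4(u+1)$ and the Yukawa term gives $-8$. The total is $4(1-u)C|v|^2\Delta I_1$. A closed hypermultiplet loop with an insertion of $O_H$ is even in the background $D^3$, and so gives no tadpole.

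In $O_\alpha$, the field strength gives $-3(u+1)I_1$, the term $-\frac12\mathcal D^2$ gives $-(u+1)I_1$, and the gaugino gives $4(u+1)\tilde I_1$. All three are in units of $C_\alpha|v|^2$.

There are also two tree-level effects. The norm of the zero mode is multiplied by $1+\rho$. In addition, both operators contain $\mathcal D_Y$, whose value on either brane is $q|v|^2+T_1\Delta I_1$ by (7). The constant $\xi$ drops out of this value, because its source terms in $\mathcal D_Y$ cancel on the brane in question. Altogether,

$$
\delta m^2=\rho_B\big[(qT_1-4uC)\Delta I_1-q\xi\big]-\Big[4(u+1)\sum_\alpha\rho_{\alpha B}C_\alpha+\rho_{YB}\,qT_1\Big]\Delta I_1 ,\tag{16}
$$

where the subscript $B$ marks bare parameters. The bare mass $m_B^2$ of the effective theory is the sum of $m_0^2$, (9), $q\xi^{(2)}$, (15) and (16).

The effective theory contains the Higgs zero modes, with leading masses $m_j^2=4C_j\Delta I_1+q_j\xi$. It also contains $2\epsilon$ even components of each gauge field. These $\epsilon$-scalars have mass squared $m_\alpha^2=2N_\alpha\Delta I_1$, which is half the circle polarization of $\Phi$ at zero momentum. The pole mass is

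$$
M_{\rm pole}^2=m_B^2+q\,\mathrm{Tr}_H\big[q_jA_1(m_j)\big]+C(2+4s)A_1(m_0)+2\epsilon\sum_\alpha C_\alpha A_1(m_\alpha).\tag{17}
$$

Here the quartic coupling gives the trace and $CA_1$. On-shell gauge exchange gives $C(1+4s)A_1$.

We subtract the poles and absorb the $\epsilon$-scalar loop, as in [17]. This defines the $\overline{\rm MS}$ mass parameter

$$
m^2(\mu)=m_B^2-\frac\kappa\epsilon\big[q\,\mathrm{Tr}_H(q_jm_j^2)-2Cm_0^2\big]-2\kappa\sum_\alpha C_\alpha m_\alpha^2 .\tag{18}
$$

The masses on the right are kept in $d$ dimensions.

The required expansions are derived in appendix A. With $t=\ln\mu L$ and $\ell=t+c$ they read

$$
\begin{gathered}
\Delta I_1=J\,[1+\epsilon(1+2\ell)],\qquad \Delta W=-2\kappa J\Big[\frac1\epsilon+2+4\ell\Big],\qquad \tilde I_1=-\tfrac37J,\\
I_2=-\kappa\Big[\frac1\epsilon+2t+2\ln2\Big],\qquad\tilde I_2=-2\kappa\ln2,
\end{gathered}\tag{19}
$$

$$
c=\frac67\ln2+\gamma_E-\frac32-\frac{\zeta'(3)}{\zeta(3)}\simeq-0.1638 .\tag{20}
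$$

The counterterms are fixed at one loop. The part of (18) linear in $\xi$ involves only one-loop graphs. Its pole is

$$
\frac{\kappa\,q\xi}\epsilon\Big[\big(S_Y^H-\tfrac12qT_1\big)-\big(S_Y^H-2C\big)\Big],
$$

and must be cancelled by $-\rho_B\,q\xi$. Hence

$$
\rho_B=\rho(\mu)+\frac\kappa\epsilon\big(2C-\tfrac12qT_1\big).\tag{21}
$$

The $T_1$ term represents the known $\delta''$ divergence of the tadpole [3,5]. The field equation of the vector multiplet converts that divergence into a kinetic term.

The brane gauge couplings are renormalized by the twisted sector, which counts each N=1 multiplet with half its four dimensional beta function coefficient times its parity (see [18]). The vector and the odd adjoint chiral multiplet give $\frac12(3G_\alpha+G_\alpha)$. The two halves of a hypermultiplet cancel. Thus

$$
\rho_{\alpha B}=\rho_\alpha(\mu)+\frac{2\kappa G_\alpha}\epsilon .\tag{22}
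$$

No freedom is left to cancel two-loop poles. The $\xi$-independent terms of order $g^4$ are, in units of $\kappa J$:

| factor | (9), (12), (15) | counterterms in (16) | subtractions in (18) |
|---|---|---|---|
| $C^2$ | $-16$ | $-\frac8\epsilon-16\ell$ | $\frac8\epsilon+8+16\ell$ |
| $qT_1C$ | $-\frac4\epsilon-4-16\ell$ | $\frac4\epsilon+2+8\ell$ | $0$ |
| $q^2T_1^2$ | $\frac1{2\epsilon}+1+2\ell$ | $-\frac1{2\epsilon}-\frac12-\ell$ | $0$ |
| $qT_3$ | $\frac4\epsilon+12+16\ell+\frac67$ | $0$ | $-\frac4\epsilon-4-8\ell$ |
| $N$ | $8-8c$ | $0$ | $-4$ |
| $X$ | $\frac{16}\epsilon+32+64\ell$ | $-\frac{16}\epsilon-8-32\ell$ | $0$ |

The poles cancel in all six rows.

In the $qT_3$ row no ultraviolet counterterm is involved. The pole of (12) is the usual running of the FI-term in a softly broken four dimensional theory [19]. The two-loop FI-term of the effective theory is therefore finite:

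$$
\xi^{(2)}(\mu)=\kappa J\,T_3\Big(8+8\ell+\frac67\Big).\tag{23}
$$

The last term is the Chern-Simons contribution. Being finite, it is not tested by the cancellation of poles, and rests on the derivation of (11).

Summing the rows and restoring $\xi$, we obtain the mass through order $g^4$:

$$
\boxed{
\begin{aligned}
m^2(\mu)={}&4CJ+q\xi+\tfrac16q^2\xi^2L^2-\rho\,\big[(4C-qT_1)J+q\xi\big]-J\Big[8\sum_\alpha\rho_\alpha C_\alpha+\rho_Y\,qT_1\Big]\\
&+\kappa J\Big[-8C^2+(4-8c)N+(24+32\ell)X\\
&\qquad\quad-(2+8\ell)\,qT_1C+(\tfrac12+\ell)\,q^2T_1^2+(\tfrac{62}7+8\ell)\,qT_3\Big]\\
&+\kappa\,q\xi\Big[2t\,S_Y^H+2\ln2\,(S_Y^H+S_Y^M)-(\tfrac12+t)\,qT_1\Big].
\end{aligned}}\tag{24}
$$

If all $m_j^2$ are positive, (17) gives the pole mass

$$
M_{\rm pole}^2=m^2(\mu)+\kappa\,Cm_0^2\Big(6-2\ln\frac{m_0^2}{\mu^2}\Big)-\kappa\,q\,\mathrm{Tr}_H\Big[q_jm_j^2\Big(1-\ln\frac{m_j^2}{\mu^2}\Big)\Big].\tag{25}
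$$

By (21) and (22), $d\rho/d\ln\mu=\kappa(4C-qT_1)$ and $d\rho_\alpha/d\ln\mu=4\kappa G_\alpha$. With this running, (25) is independent of $\mu$ to the order considered.

The model of [2] has a single Higgs multiplet of charge $q=g$. For $\xi=0$, and with $\rho$ and $\rho_Y$ taken at $\mu=1/L$, we find

$$
M_{\rm pole}^2=\frac{7\zeta(3)g^2}{4\pi^4R^2}\Big\{1-\tfrac34\rho-\tfrac94\rho_Y+\frac{g^2}{16\pi^2}\Big[\frac{327}{56}-\frac74c-\ln\frac{7\zeta(3)g^2}{16\pi^2}\Big]\Big\}.\tag{26}
$$

The model of [1] has

$$
C=\tfrac14(3g^2+g'^2),\quad qT_1=\tfrac12g'^2,\quad qT_3=\tfrac12g'^2C,\quad X=\tfrac32g^4,\quad N=-\tfrac{21}8g^4-\tfrac{19}8g'^4 .
$$

If the renormalized brane terms vanish at $\mu=1/L$, the gauge part of its Higgs mass parameter at that scale is

$$
m^2=J\Big\{3g^2+g'^2+\kappa\Big[(21+69c)\,g^4-\frac37g^2g'^2+\Big(\frac{77}4c-\frac{505}{56}\Big)g'^4\Big]\Big\}.\tag{27}
$$

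The three two-loop coefficients are approximately $9.70$, $-0.43$ and $-12.17$. As throughout, $g$ and $g'$ are the five dimensional couplings divided by $\sqrt L$.

## 6 Conclusion

We have carried the gauge correction of [2] to the next order and extended it to non-Abelian groups. The result (24) includes the finite parts, the dependence on the localized FI-term, and the brane kinetic terms. The one-loop kinetic counterterms remove all ultraviolet poles, which confirms for this orbifold the order $g^4$ expectation of [8].

The FI-term needs no logarithmic renormalization at two loops, but it does receive the finite correction (23). This is proportional to $\mathrm{Tr}_H(qC)$ and not to $\mathrm{Tr}_H\,q$. For example, Higgs multiplets with charges $(1,1,-2)$ have no one-loop FI-term but a calculable two-loop one. The Chern-Simons term contributes at the same order, so the mechanism of anomaly cancellation affects the scalar masses.

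The quadratic sensitivity found in [2] remains. When $\mathrm{Tr}_H\,q\ne0$, $\xi$ is an input that is sensitive to the cutoff, and (24) gives the mass in terms of it. A complete two-loop prediction for the model of [1] would also require the terms involving the top Yukawa coupling, which we have not computed.

## Appendix

### A Two-loop sum-integrals

We use two known results, eqs. (2.14) and (2.19) of [20]. Their application to sum-integrals on the circle is developed in [21].

The first applies when the signed masses satisfy $m_1+m_2+m_3=0$:

$$
\int_{k,l}\frac1{xyw}=\frac u{d-3}\sum_{i<j}\frac{A_1(m_i)A_1(m_j)}{m_im_j},\tag{A.1}
$$

where terms with a zero mass are omitted. Each term is odd in $m_i$. The sum over the circle therefore vanishes, both for $B$ and for $F$.

Write $[a,b,e]=\int x^{-a}y^{-b}w^{-e}$ on the circle, so that $[1,1,1]=0$. All other circle integrals that we need factorize after expanding $w=x+y+2K\cdot Q$. For bosonic momenta,

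$$
[2,1,0]=[3,1,-1]=I_1I_2,\qquad[2,2,-1]=2I_1I_2,\qquad[3,2,-2]=(3+4\chi)I_1I_2,
$$

where $\chi=d/8+(1-d/4)(1-d/2)$. For fermionic momenta the corresponding factors carry a tilde.

The second result covers the twisted sectors. Let the massless line have power $a$, and let the two lines of mass $m$ have powers $b$ and $e$. Multiply by $m^{2(a+b+e-3)}$ and sum over $m$. The result is $W$ or $\tilde W$ times

$$
(a;b,e)=\frac{\Gamma(\frac d2-a)\,\Gamma(a+b-\frac d2)\,\Gamma(a+e-\frac d2)\,\Gamma(a+b+e-d)}{\Gamma(\frac d2)\,\Gamma(b)\,\Gamma(e)\,\Gamma(2a+b+e-d)\,\Gamma(1-\frac d2)^2}.\tag{A.2}
$$

It vanishes if $b\le0$ or $e\le0$. The values needed are:

| without a factor $m^2$ | with a factor $m^2$ |
|---|---|
| $(1;1,1)=s$ | $(2;1,1)=r$ |
| $(0;2,1)=-u$ | $(1;2,1)=u/2$ |
| $(-1;2,2)=-2u(u+1)$ | $(0;2,2)=u^2$ |
| $(-1;3,1)=-u^2$ | $(0;3,1)=u(u-1)/2$ |
| $(-2;3,2)=-u(u+2)(2u+1)$ | $(-1;3,2)=u(u+1)(2u-1)/2$ |

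Since $4\mathcal G=2(xy+xw+yw)-x^2-y^2-w^2$, it follows that

$$
\int\frac{\mathcal G}{x^2y^2w}=
\begin{cases}0&\text{on the circle,}\\ \frac14(2s+u)\,W&K\text{ or }Q\text{ twisted,}\\ \frac12(s+u^2-u)\,W&P\text{ twisted.}\end{cases}\tag{A.3}
$$

To derive (19), we use

$$
A_1=-\kappa m^2\Big(\frac1\epsilon+1+O(\epsilon)\Big)\Big(\frac\mu{|m|}\Big)^{2\epsilon},\qquad A_2=\kappa\Big(\frac1\epsilon+O(\epsilon)\Big)\Big(\frac\mu{|m|}\Big)^{2\epsilon},
$$

together with

$$
\sum_{0\ne m\in B}|m|^{z}=2\Big(\frac\pi L\Big)^z\zeta(-z),\qquad\sum_{m\in F}|m|^z=(2^{-z}-1)\sum_{0\ne m\in B}|m|^z .
$$

The functional equation of the zeta function gives

$$
\zeta(-2+\delta)=-\frac{\zeta(3)}{4\pi^2}\,\delta\Big[1+\delta\Big(\ln2\pi+\gamma_E-\frac32-\frac{\zeta'(3)}{\zeta(3)}\Big)+O(\delta^2)\Big].
$$

Hence

$$
\kappa\Big(\sum_B-\sum_F\Big)m^2\Big(\frac\mu{|m|}\Big)^\delta=-\tfrac12J\,\delta\,\big(1+\delta\,\ell+O(\delta^2)\big).
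$$

Taking $\delta=2\epsilon$ gives $\Delta I_1$, and taking $\delta=4\epsilon$ gives $\Delta W$. The expansions of $I_2$ and $\tilde I_2$ follow from $2\zeta(2\epsilon)=-1-2\epsilon\ln2\pi+O(\epsilon^2)$.

### B Gauge boson and ghost loops

Give the gauge bosons a common mass $M$, and write their two-loop vacuum energy as $f(M^2)$ times the trace of the adjoint Casimir. The trace of the gauge boson mass matrix of the factor $\alpha$ is $2C_\alpha|v|^2$. Row X of the table in section 4 is therefore $2f'(0)$.

For the sunset graph, fix a unit polarization $e\perp K$ on one line and use transverse projectors on the other two. The product of the two cubic vertices is

$$
4\Big[\mathcal G\Big(\frac1y+\frac1w\Big)+(e\cdot Q)^2\Big(5-\frac{\mathcal G}{yw}\Big)\Big].
$$

On the circle, $\sum_e1=5$ and $\sum_e(e\cdot Q)^2=\mathcal G/x$. Weighted with parities, these sums become $1$ and $\mathcal G/x-2m^2$. The symmetry factor is $-\frac1{12}$, and there are three equal twisted sectors. Hence

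$$
\begin{aligned}
f'_{\rm circle}&=\int\frac1{x^2yw}\Big[5\mathcal G\Big(\frac1x+\frac1y+\frac1w\Big)-\frac{\mathcal G^2}{xyw}\Big],\\
f'_{\rm twisted}&=\int\frac1{xyw}\Big(\frac1x+\frac1y+\frac1w\Big)\Big[\mathcal G\Big(\frac1y+\frac1w\Big)+\Big(\frac{\mathcal G}x-2m^2\Big)\Big(5-\frac{\mathcal G}{yw}\Big)\Big].
\end{aligned}
$$

The figure-eight graph is $f=\frac14[(\mathrm{tr}\,\Omega)^2-\mathrm{tr}\,\Omega^2]$, with $\Omega_{MN}=\langle A_MA_N\rangle$. Its only non-zero twisted sector has both loops reflected. At fixed $m$, $\Omega$ is then diagonal, with the following entries:

| components | $\Omega$ at $M=0$ | $\partial\Omega/\partial M^2$ |
|---|---|---|
| $d$ momentum directions | $A_1/2$ | $-3A_2/4$ |
| $4-d$ $\epsilon$-scalars | $A_1$ | $-A_2$ |
| $A_5$ | $-(1+u)A_1$ | $dA_2/4$ |
| $\Phi$ | $-A_1$ | $A_2$ |

The ghost graph gives $f'=-\frac12\int\mathcal G/(xy^3w)$, where $Q$ is the gauge boson momentum. When that line is twisted, $\mathcal G/y$ is replaced by $\mathcal G/y-2m^2$.

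With the integrals of appendix A, the contributions to $f'(0)$ are:

| graph | coefficient of $I_1I_2$ | coefficient of $W$ |
|---|---|---|
| sunset | $\frac{11}4-\frac\chi2$ | $-\frac34u^3+\frac{11}4u^2-\frac{63}8u+\frac92s-9r$ |
| figure eight | $\frac\chi2-\frac{21}2$ | $\frac34u^3-\frac{19}8u^2-\frac98u$ |
| ghost | $-\frac14$ | $-\frac14u^2+\frac12u+\frac38s+r$ |

Twice their sum is $-16I_1I_2+(\frac14u^2-17u+\frac{39}4s-16r)W$, as used in section 4.
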